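\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Maximally uncertain mutually unbiased bases]{Maximally uncertain mutually unbiased bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orthonormal bases of $\C^d$ are mutually unbiased if all the inner products between vectors of different bases have modulus $d^{-1/2}$. For $k$ such bases, the least average Shannon entropy of a state lies between $\frac12\log d$ and $(1-\frac1k)\log d$. For fixed $k\geq3$ the families analysed so far are asymptotically at the lower end, and it has been an open problem whether any family does better by a constant factor. We prove that the upper end is attained asymptotically for every $k$, as $d$ tends to infinity along the powers of any prime. The bases are random products of maximally localized Gabor bases. The main step is to show that the near-optimizers of the uncertainty principle, like the exact ones, are governed by a small family of vectors, which the random choices can defeat. We also obtain complex Hadamard matrices with a stable uncertainty principle for sets of size $d^{1-o(1)}$, and asymptotically optimal locking of classical information in mutually unbiased bases.
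\end{abstract}

\maketitle

\section{Introduction}

Let $\cB=(b_x)$ be an orthonormal basis of $\C^d$ and let $\rho$ be a state, that is, a positive semidefinite operator of trace $1$. The entropy of $\rho$ in the basis $\cB$ is
\[
H(\cB,\rho)=-\sum_x p(x)\log p(x),\qquad p(x)=\langle\rho b_x,b_x\rangle .
\]
The bases $\cB_1,\dots,\cB_k$ are {\it mutually unbiased} if $|\langle b,b'\rangle|=d^{-1/2}$ whenever $b\in\cB_i$, $b'\in\cB_j$ and $i\neq j$. The strength of the uncertainty relation which they satisfy is measured by
\[
U(\cB_1,\dots,\cB_k)=\min_\rho\ \frac1k\sum_{j=1}^kH(\cB_j,\rho).
\]
For $k\geq2$ mutually unbiased bases we have
\begin{equation}\label{eq range}
\frac12\log d\leq U(\cB_1,\dots,\cB_k)\leq\Big(1-\frac1k\Big)\log d .
\end{equation}
The lower bound follows by applying the Maassen--Uffink inequality \cite{MU} to each pair. The upper bound holds for arbitrary bases, as one sees by testing on a vector of $\cB_1$.

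The two bounds agree for $k=2$. For very large $k$ the picture is also clear: a complete family of $d+1$ mutually unbiased bases has $U\geq\log\frac{d+1}{2}$ \cite{Iv,Sa}. The same method gives $U\geq\log\frac{kd}{d+k-1}$ in general \cite{WYM}, but this improves on \eqref{eq range} only if $k>\sqrt d$. For smaller $k$ the known results are negative. Ballester and Wehner \cite{BW} found, when $d$ is an even power of a prime, families of up to $\sqrt d+1$ mutually unbiased bases with $U=\frac12\log d$. Ambainis \cite{Am} proved that any three bases of the standard family in prime dimension have $U=(\frac12+o(1))\log d$.

If one gives up unbiasedness, the upper bound in \eqref{eq range} is essentially attained by independent Haar distributed bases. After the work of Hayden, Leung, Shor and Winter \cite{HLSW} and of Fawzi, Hayden and Sen \cite{FHS}, this was proved up to an additive constant by Adamczak, Lata\l a, Pucha\l a and \.Zyczkowski \cite{ALPZ}. Such bases are almost surely not unbiased.

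This leaves the problem of whether a bounded number of mutually unbiased bases can satisfy a strong uncertainty relation. It originates in the locking of classical correlations \cite{DHLST}; see \cite{BW,Am} and the surveys \cite{WW,CBTW}. To our knowledge it was not known, for any fixed $k\geq3$, whether $U\geq(\frac12+c)\log d$ is possible with $c>0$ and $d$ arbitrarily large. Our main result (Theorem \ref{thm entropy}) settles the problem, with the optimal constant.

\smallskip
{\it Let $p$ be a prime, $d=p^n$ and $2\leq k\leq d$. There exist $k$ mutually unbiased bases of $\C^d$ such that
\[
U(\cB_1,\dots,\cB_k)\geq\Big(1-\frac1k\Big)\log d-C\Big(\log p+\sqrt{\log d\,\log(k\log d)}\Big),
\]
where $C$ is an absolute constant.}
\smallskip

For instance, on $n$ qubits there are three mutually unbiased bases with average entropy at least $(\frac23-o(1))n$ bits in every state. The result follows from a statement about pairs of bases (Theorem \ref{thm norm}). For fixed $p$ and $k$ it can be summarized as follows.

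\smallskip
{\it The bases can be chosen so that the span of any $d^{1-o(1)}$ vectors of one basis is almost orthogonal to the span of any $d^{1-o(1)}$ vectors of another.}
\smallskip

Unbiasedness alone gives this only for $o(\sqrt d)$ vectors.

Our approach is suggested by Nicola's paper \cite{Ni}, which determines the functions on a locally compact Abelian group whose ambiguity function is supported on a set of minimum measure, namely $1$. These optimizers are rigid: they are multiples of translates of subcharacters of second degree, their ambiguity function lives on a maximal isotropic subgroup, and they generate the maximally localized Gabor orthonormal bases. Such bases are the usual source of mutually unbiased bases, and the same optimizers spoil their uncertainty relations (Proposition \ref{pro obstruction}). However, rigidity also means that the optimizers are few. On $\F_p^n$ there are only $\exp(O(\log^2d))$ of them, up to scalars. One can therefore hope to perturb the bases at random, within the constraint of unbiasedness, so as to avoid all of them.

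To reach the optimal constant we need this scarcity far from the case of equality, and for bases with no group structure. We prove it in Theorem \ref{thm few}. If a vector is carried by $s$ elements of one basis and has significant mass on $s$ elements of an unbiased one, then it correlates with a member of a fixed family. The logarithm of the size of this family is about $(s^2/d)\log^2d$, and $s^2/d$ is the phase-space measure of the product of the two sets. For measure $1$ this matches the count above. The proof uses Maurey's empirical method \cite{Pi}, as in the work of Rudelson and Vershynin \cite{RV} on restricted isometries, followed by a thresholding.

Let us outline how the count is used. We write $\C^d$ as a tensor power of $\C^q$ and measure the factors one after another. Each factor is measured in a maximally localized Gabor basis, which is chosen at random as a function of the previous outcomes. Different bases draw from disjoint lists, and this makes them exactly unbiased. Product bases of this adaptive type are familiar in small dimensions \cite{MW}, and are akin to Di\c t\u a's construction of Hadamard matrices \cite{Di}. A vector spread over $s=d/R$ outcomes meets at least $d/(qR)$ independent random choices at the last factor, whereas the family to be avoided has logarithmic size about $d/R^2$. Hence a union bound succeeds as soon as $R$ is somewhat larger than $q$. The part of the vector which is already concentrated before the last factor is handled by induction.

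The construction is probabilistic, and we do not obtain explicit bases or efficient circuits. The result has no content when $d$ is prime, and we do not claim that the error term is optimal.

\section{Notation and preliminary results}

\subsection{Notation}
Logarithms are natural and inner products are linear in the first variable. We write $|S|$ for the cardinality of a set $S$, and $\|\cdot\|$ for the Euclidean norm and the operator norm. Given an orthonormal basis $(b_x)$ and a set $S$ of indices, $P_S$ is the orthogonal projection onto the span of the $b_x$ with $x\in S$. A superscript indicates the basis, when there are several. The letter $C$ denotes absolute constants, which may change from line to line.

\subsection{Preliminaries from time-frequency analysis}
Let $A$ be a finite Abelian group with the counting measure, and let $\hA$ be its dual. For $(x,\xi)\in A\times\hA$ and $f\in L^2(A)$ we set
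\[
\pi(x,\xi)f(u)=\langle u,\xi\rangle f(u-x),\qquad V_ff(x,\xi)=\langle f,\pi(x,\xi)f\rangle .
\]
The function $V_ff$ is the ambiguity function of $f$. It satisfies
\begin{equation}\label{eq moyal}
\sum_{z\in A\times\hA}|V_ff(z)|^2=|A|\,\|f\|^4 .
\end{equation}
The phase-space measure of $\Omega\subset A\times\hA$ is $|\Omega|/|A|$.

Let $\phi:A\to\hA$ be a symmetric homomorphism. A {\it character of second degree} associated to $\phi$ is a unimodular function $h$ on $A$ with
\begin{equation}\label{eq second}
h(x+y)=h(x)h(y)\langle x,\phi(y)\rangle,\qquad x,y\in A.
\end{equation}
One exists for every $\phi$ (\cite[Lemma 6]{Ig}; see also \cite[Section 2.3]{Ni}). A {\it subcharacter of second degree} is a character of second degree of a subgroup, extended by zero.

We recall the result of \cite[Theorems 4.5 and 6.1]{Ni} for finite groups. If $\|f\|=1$, the support $G$ of $V_ff$ has measure at least $1$, with equality if and only if $f$ is a multiple of a translate of a subcharacter of second degree. In that case $G$ is a maximal isotropic subgroup, and $\{\pi(z)f:z\in\Gamma\}$ is an orthonormal basis if and only if $\Gamma$ contains exactly one element of each coset of $G$. These are the {\it maximally localized Gabor bases}. The properties of them which we need are verified directly in Section \ref{sec gabor}.

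\subsection{Two inequalities}
We will use Hoeffding's inequality \cite{Ho}: if $Z_1,\dots,Z_L$ are independent real random variables and $Z_l$ takes values in an interval of length $c_l$, then for $\lambda>0$
\begin{equation}\label{eq hoeffding}
\mathbb{P}\Big(\sum_l(Z_l-\E Z_l)\geq\lambda\Big)\leq\exp\Big(-2\lambda^2\Big/\sum_lc_l^2\Big).
\end{equation}
The following facts are standard.

\begin{proposition}\label{pro elementary}
{\rm (a)} For two mutually unbiased bases of $\C^D$ we have
\[
\|P^1_SP^2_Y\|\leq\sqrt{|S||Y|/D}.
\]
{\rm (b)} If $P_1,\dots,P_k$ are orthogonal projections with $\|P_iP_j\|\leq\theta$ for $i\neq j$, then $\|P_1+\dots+P_k\|\leq1+(k-1)\theta$.
\end{proposition}
\begin{proof}
The right-hand side in (a) is the Hilbert--Schmidt norm of $P^1_SP^2_Y$. For (b), let $T(f_1,\dots,f_k)=\sum_jP_jf_j$. Then $TT^*=\sum_jP_j$ has the same norm as the block matrix $T^*T=(P_iP_j)_{i,j}$. This is at most the norm of the symmetric matrix $(\|P_iP_j\|)_{i,j}$, whose row sums do not exceed $1+(k-1)\theta$.
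\end{proof}

\section{Maximally localized Gabor bases over finite fields}\label{sec gabor}

Let $q$ be a prime power and let $\psi$ be a nontrivial additive character of $\F_q$. We identify $\F_q$ with its dual by $\langle x,\xi\rangle=\psi(x\xi)$. For each $a\in\F_q$ we fix a character of second degree $h_a$ associated to $x\mapsto ax$, and we set
\[
e_{a,y}=q^{-1/2}\pi(0,y)h_a\in L^2(\F_q)=\C^q,\qquad y\in\F_q.
\]
For fixed $a$ this is the maximally localized Gabor basis attached to the isotropic subgroup $G_a=\{(x,ax):x\in\F_q\}$. We call $a$ its {\it slope}. These bases will be our building blocks. The next result goes back to \cite{WF,Iv,Sa}.

\begin{proposition}\label{pro local}
The families $(e_{a,y})_{y\in\F_q}$, $a\in\F_q$, are mutually unbiased orthonormal bases of $\C^q$. Moreover, for every $f\in\C^q$,
\begin{equation}\label{eq fourth}
\sum_{a\in\F_q}\sum_{y\in\F_q}|\langle f,e_{a,y}\rangle|^4\leq2\|f\|^4 .
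\end{equation}
\end{proposition}
\begin{proof}
Each family is an orthonormal basis because $|h_a|=1$. If $a\neq a'$, then $h=h_a\overline{h_{a'}}$ satisfies \eqref{eq second} with $\phi(x)=(a-a')x$. Hence, for every $y$,
\begin{equation}\label{eq gauss}
\Big|\sum_xh(x)\psi(xy)\Big|^2=\sum_uh(u)\psi(uy)\sum_x\psi((a-a')ux)=q,
\end{equation}
which proves unbiasedness.

By \eqref{eq second} we have $\pi(x,ax)e_{a,y}=h_a(-x)\psi(-xy)e_{a,y}$. Therefore
\[
V_ff(x,ax)=\overline{h_a(-x)}\sum_y\psi(xy)|\langle f,e_{a,y}\rangle|^2,
\]
and the Plancherel formula gives $\sum_{z\in G_a}|V_ff(z)|^2=q\sum_y|\langle f,e_{a,y}\rangle|^4$. Distinct subgroups $G_a$ meet only at $0$, where $V_ff(0)=\|f\|^2$. Summing over $a$ and using \eqref{eq moyal}, we see that $q$ times the left-hand side of \eqref{eq fourth} is at most $q\|f\|^4+(q-1)\|f\|^4$.
\end{proof}

The following variant of the examples in \cite{BW,Am} explains why we have to leave the class of Gabor bases. It is not needed in the sequel.

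\begin{proposition}\label{pro obstruction}
Let $A=\F_p^n$ and $d=p^n$, and let $h$ be a character of second degree associated to a symmetric isomorphism $\phi:A\to\hA$. The three maximally localized Gabor bases
\[
(\delta_x)_{x\in A},\qquad\big(d^{-1/2}\langle\cdot,\xi\rangle\big)_{\xi\in\hA},\qquad\big(d^{-1/2}h\,\langle\cdot,\xi\rangle\big)_{\xi\in\hA}
\]
are mutually unbiased and have $U\leq\frac12\log d+\frac13\log p$.
\end{proposition}
\begin{proof}
Unbiasedness follows as in \eqref{eq gauss}. Write $\langle x,\phi(y)\rangle=e^{2\pi i\beta(x,y)/p}$, where $\beta$ is a nondegenerate symmetric bilinear form. Let $W$ be a maximal subspace on which $\beta$ vanishes identically. A complement of $W$ in its $\beta$-orthogonal space has dimension $n-2\dim W$, and it contains no $v\neq0$ with $\beta(v,v)=0$. By the Chevalley--Warning theorem, $n-2\dim W\leq2$.

The restriction of $h$ to $W$ is a character. Hence the coefficients of the normalized indicator function of $W$ in the three bases have constant modulus on their supports, which have cardinalities $|W|$, $d/|W|$ and $d/|W|$. The sum of the entropies is $2\log d-\log|W|\leq\frac32\log d+\log p$.
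\end{proof}

\section{Near-optimizers for the uncertainty principle}

We now show that the concentration of a vector in two unbiased systems is detected by a small family of test vectors. It will be important that the first system may be a redundant set rather than a basis, because we will take for it all the vectors which could occur in a random basis.

\begin{theorem}\label{thm few}
Let $(b_y)$ be an orthonormal basis of $\C^D$, and let $\cE\subset\C^D$ be a finite set such that $|\langle e,b_y\rangle|=D^{-1/2}$ for all $e\in\cE$ and all $y$. Let $s,\eta>0$ and
\begin{equation}\label{eq L}
L=\Big\lfloor\frac{32\,s^2\log(4D)}{\eta^2D}\Big\rfloor+1 .
\end{equation}
There is a set $\cN$ of at most $(4|\cE|+1)^L$ unit vectors, depending only on $\cE$, $(b_y)$, $s$ and $\eta$, with the following property. If
\[
f=\sum_{e\in\cE}c_e\,e,\qquad\sum_{e\in\cE}|c_e|\leq\sqrt s,
\]
then, for every set $Y$ with $|Y|\leq s$,
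\begin{equation}\label{eq few}
\|P_Yf\|\leq\frac32\,\eta+3\max_{\varphi\in\cN}|\langle f,\varphi\rangle| .
\end{equation}
Here a maximum over the empty set is understood as $0$.
\end{theorem}
\begin{proof}
We write $g(y)=\langle g,b_y\rangle$ for $g\in\C^D$, and we set $\tau=\eta/\sqrt s$. Consider the set
\[
\mathcal{A}=\{0\}\cup\{\sqrt{2s}\,\omega e:\ e\in\cE,\ \omega\in\{\pm1,\pm i\}\}.
\]
For every average $g$ of $L$ elements of $\mathcal{A}$, with repetitions allowed, let
\[
g^\sharp=\sum_{y:\ |g(y)|\geq\tau}g(y)\,b_y .
\]
We define $\cN$ as the set of the vectors $g^\sharp/\|g^\sharp\|$ with $g^\sharp\neq0$. Clearly $|\cN|\leq(4|\cE|+1)^L$.

Let $f$ be as in the statement. Since $|{\rm Re}\,c|+|{\rm Im}\,c|\leq\sqrt2|c|$, it lies in the convex hull of $\mathcal{A}$. Hence there is a random element $Z$ of $\mathcal{A}$ with $\E Z=f$, and $|Z(y)|\leq\sqrt{2s/D}$ for all $y$. Let $g$ be the average of $L$ independent copies of $Z$. We apply \eqref{eq hoeffding} to the real and imaginary parts of $\pm g(y)$, with deviation $\tau/(2\sqrt2)$. The probability that $|g(y)-f(y)|>\tau/2$ for some $y$ is then at most
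\[
4D\exp\Big(-\frac{L\eta^2D}{32s^2}\Big)<1 .
\]
We can therefore fix $g$ such that $|g(y)-f(y)|\leq\tau/2$ for every $y$.

If $|g(y)|<\tau$, then $|f(y)|\leq\frac32\tau$. If $|g(y)|\geq\tau$, then
\[
|f(y)|\leq\tfrac32|g(y)|,\qquad{\rm Re}\big(f(y)\overline{g(y)}\big)\geq\tfrac12|g(y)|^2 .
\]
It follows that
\[
\|P_Yf\|\leq\tfrac32\tau\sqrt{|Y|}+\tfrac32\|g^\sharp\|\leq\tfrac32\eta+\tfrac32\|g^\sharp\|,\qquad
\|g^\sharp\|^2\leq2|\langle f,g^\sharp\rangle| .
\]
The second inequality gives $\|g^\sharp\|\leq2\max_{\varphi\in\cN}|\langle f,\varphi\rangle|$, and \eqref{eq few} follows.
\end{proof}

\section{Random products of Gabor bases}\label{sec random}

Throughout this section $q$ is a prime power, $2\leq k\leq q$, $r\geq1$ and $0<\eta<1$. We set $\cH_t=(\C^q)^{\otimes t}$ for $0\leq t\leq r$, with $\cH_0=\C$. We also fix pairwise disjoint sets of slopes $\Sigma_1,\dots,\Sigma_k\subset\F_q$, each of cardinality $\lfloor q/k\rfloor\geq q/(2k)$.

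\begin{definition}\label{def bases}
For every $j\in\{1,\dots,k\}$ and every word $x\in\F_q^t$, $0\leq t<r$, choose a slope $a_j(x)$ uniformly in $\Sigma_j$, all the choices being independent. Define $b^j_x\in\cH_t$, for $x\in\F_q^t$, recursively by
\[
b^j_\emptyset=1,\qquad b^j_{(x,y)}=b^j_x\otimes e_{a_j(x),y}\qquad(y\in\F_q).
\]
We denote by $\cB_{j,t}$ the family $(b^j_x)_{x\in\F_q^t}$.
\end{definition}

By induction, $\cB_{j,t}$ is an orthonormal basis of $\cH_t$. It is contained in the deterministic set
\[
\cE_{j,t}=\{e_{a_1,y_1}\otimes\dots\otimes e_{a_t,y_t}:\ a_1,\dots,a_t\in\Sigma_j,\ y_1,\dots,y_t\in\F_q\},
\]
which has at most $q^{2t}$ elements. Since the sets $\Sigma_j$ are disjoint, Proposition \ref{pro local} gives
\begin{equation}\label{eq unbiased}
|\langle e,e'\rangle|=q^{-t/2}\qquad e\in\cE_{i,t},\ e'\in\cE_{j,t},\ i\neq j .
\end{equation}
In particular, $\cB_{1,t},\dots,\cB_{k,t}$ are mutually unbiased for every choice of the slopes. For $S\subset\F_q^t$ we denote by $P^j_S$ the corresponding projection on $\cH_t$.

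Given $i$ and $t\geq1$, every $f\in\cH_t$ has a unique expansion
\begin{equation}\label{eq expansion}
f=\sum_{x\in\F_q^{t-1}}b^i_x\otimes f_x,\qquad f_x\in\C^q ,
\end{equation}
and $\langle f,b^i_{(x,y)}\rangle=\langle f_x,e_{a_i(x),y}\rangle$. The {\it fibre} of a set $T\subset\F_q^t$ over $x\in\F_q^{t-1}$ is $\{y:(x,y)\in T\}$. We say that $T$ is {\it thin} if all its fibres have at most $\delta q$ elements, where
\[
\delta=\frac{\eta^4}{4k}.
\]
We first show that a fixed vector is very unlikely to have much mass on a thin set, once a few fibres are discarded.

\begin{proposition}\label{pro fixed}
Fix $i$, a level $1\leq t\leq r$, a unit vector $\varphi\in\cH_t$ and $M>0$. With probability at least $1-\exp(-2\eta^4M)$ over the choice of the slopes $a_i(\cdot)$, there is a set $X_\varphi\subset\F_q^{t-1}$ with $|X_\varphi|\leq M$ such that
\[
\|P^i_T\varphi\|^2\leq2\eta^2
\]
for every thin set $T\subset\F_q^t$ which is disjoint from $X_\varphi\times\F_q$.
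\end{proposition}
\begin{proof}
We condition on the slopes attached to words of length less than $t-1$. This determines the vectors $\varphi_x$ in \eqref{eq expansion}, while the slopes $a_i(x)$, $x\in\F_q^{t-1}$, remain independent and uniform. Let $w_x=\|\varphi_x\|^2$, so that $\sum_xw_x=1$, and let $X_\varphi=\{x:w_x>1/M\}$. Then $|X_\varphi|\leq M$.

For $x\notin X_\varphi$ we set
\[
Z_x=\max_{Y\subset\F_q,\ |Y|\leq\delta q}\ \sum_{y\in Y}|\langle\varphi_x,e_{a_i(x),y}\rangle|^2 .
\]
These variables are independent and $0\leq Z_x\leq w_x$. By the Cauchy--Schwarz inequality and \eqref{eq fourth},
\[
\E Z_x^2\leq\frac{\delta q}{|\Sigma_i|}\sum_{a\in\Sigma_i}\sum_y|\langle\varphi_x,e_{a,y}\rangle|^4\leq4k\delta\,w_x^2=\eta^4w_x^2 .
\]
Hence $\sum_{x\notin X_\varphi}\E Z_x\leq\eta^2$. Since $\sum_{x\notin X_\varphi}w_x^2\leq1/M$, \eqref{eq hoeffding} shows that $\sum_{x\notin X_\varphi}Z_x\leq2\eta^2$ with probability at least $1-\exp(-2\eta^4M)$. This sum is an upper bound for $\|P^i_T\varphi\|^2$, for all the sets $T$ in the statement.
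\end{proof}

We now fix the sizes of the sets to be considered at each level. Let
\begin{equation}\label{eq parameters}
\ell=\log(5q^{2r}),\qquad R_0=\frac{64\,q\,\ell^2}{\eta^8},\qquad K=\frac{1}{\delta\eta^2}=\frac{4k}{\eta^6},\qquad s_t=\frac{q^t}{R_0K^t}.
\end{equation}
For $t\geq1$ we say that $f\in\cH_t$ is {\it $i$-spread} if $\|f\|\leq1$, $f=P^i_Sf$ for some $S\subset\F_q^t$ with $|S|\leq s_t$, and in the expansion \eqref{eq expansion}
\begin{equation}\label{eq spread}
\|f_x\|^2\leq1/s_{t-1}\qquad\text{for all }x\in\F_q^{t-1}.
\end{equation}

\begin{proposition}\label{pro spread}
With probability at least $1-q^{-r}$ the following holds for all $1\leq t\leq r$ and $i\neq j$. If $f\in\cH_t$ is $i$-spread and $Y\subset\F_q^t$ has $|Y|\leq s_t$, then
\[
\|P^j_Yf\|\leq11\eta .
\]
\end{proposition}
\begin{proof}
Fix $t,i,j$, and let $D=q^t$. If $s_t^2\leq\eta^2D$, the conclusion holds for every choice of the slopes by Proposition \ref{pro elementary}(a). We can thus suppose that $s_t^2>\eta^2D$.

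By \eqref{eq unbiased}, Theorem \ref{thm few} applies to the basis $\cB_{j,t}$ and the set $\cE_{i,t}$, with $s=s_t$. Let $\cN$ be the resulting family. It is determined by the slopes $a_j(\cdot)$, so it is independent of the slopes $a_i(\cdot)$. The integer $L$ in \eqref{eq L} satisfies
\[
32\leq L\leq\frac{64\,s_t^2\,\ell}{\eta^2D},
\]
and $|\cN|\leq(5D^2)^L\leq e^{L\ell}$. Set $M=\eta^2s_{t-1}$. Since $s_t/D\leq1/R_0$ and $s_t\leq qs_{t-1}$, the choice of $R_0$ gives
\[
L\ell\leq\frac{64\,\ell^2q\,s_{t-1}}{\eta^2R_0}=\eta^6s_{t-1}=\eta^4M .
\]
We condition on $a_j(\cdot)$ and apply Proposition \ref{pro fixed} to each $\varphi\in\cN$. Its conclusion holds for all of them, outside an event of probability at most
\[
\exp(L\ell-2\eta^4M)\leq e^{-L\ell}\leq q^{-64r}.
\]
There are at most $k^2r\leq q^{3r}$ triples $(t,i,j)$, so the union of these events has probability less than $q^{-r}$. We assume from now on that none of them occurs.

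Let $f=P^i_Sf$ be $i$-spread, with $|S|\leq s_t$, and let $\varphi\in\cN$. Let $X$ be the set of the words $x\in\F_q^{t-1}$ over which the fibre of $S$ has more than $\delta q$ elements. Then
\[
|X|\leq\frac{s_t}{\delta q}=\frac{s_{t-1}}{\delta K}=\eta^2s_{t-1},
\]
and therefore $|X\cup X_\varphi|\leq2\eta^2s_{t-1}$. The set $T=S\setminus\big((X\cup X_\varphi)\times\F_q\big)$ is thin and disjoint from $X_\varphi\times\F_q$. By \eqref{eq spread} we have $\|f-P^i_Tf\|^2\leq2\eta^2$. Hence
\[
|\langle f,\varphi\rangle|\leq\|f-P^i_Tf\|+\|P^i_T\varphi\|\leq2\sqrt2\,\eta\leq3\eta .
\]

Finally, $f$ is a linear combination of elements of $\cB_{i,t}\subset\cE_{i,t}$, and the moduli of its coefficients have sum at most $\sqrt{|S|}\leq\sqrt{s_t}$. Thus \eqref{eq few} gives $\|P^j_Yf\|\leq\frac32\eta+9\eta\leq11\eta$.
\end{proof}

The main result of this section now follows by induction on the level.

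\begin{theorem}\label{thm tower}
With probability at least $1-q^{-r}$, the mutually unbiased bases $\cB_{1,r},\dots,\cB_{k,r}$ satisfy
\[
\|P^i_SP^j_Y\|\leq22\,r\eta
\]
for all $i\neq j$ and all $S,Y\subset\F_q^r$ with $|S|,|Y|\leq s_r$.
\end{theorem}
\begin{proof}
Assume that the conclusion of Proposition \ref{pro spread} holds. Let $N_t$ be the maximum of $\|P^i_SP^j_Y\|$ over $i\neq j$ and $S,Y\subset\F_q^t$ with $|S|,|Y|\leq s_t$. We have $N_0=0$ because $s_0<1$. It is enough to prove that $N_t\leq N_{t-1}+22\eta$ for $1\leq t\leq r$.

Let $f=P^i_Sf$ and $g=P^j_Yg$ be unit vectors in $\cH_t$, with $i,j,S,Y$ as above. Expand $f$ as in \eqref{eq expansion}, and set
\[
X=\{x\in\F_q^{t-1}:\|f_x\|^2>1/s_{t-1}\},\qquad f'=(P^i_X\otimes I)f,\qquad f''=f-f'.
\]
Then $|X|\leq s_{t-1}$. Both $f'$ and $f''$ belong to the range of $P^i_S$ and have norm at most $1$, and $f''$ is $i$-spread. In the same way, using the basis of index $j$, we write $g=g'+g''$, where $g'=(P^j_{X'}\otimes I)g$, $|X'|\leq s_{t-1}$, and $g''$ is $j$-spread. Then
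\begin{align*}
|\langle f,g\rangle|&\leq|\langle f',g'\rangle|+|\langle f'',g\rangle|+|\langle f',g''\rangle|\\
&\leq\|P^i_XP^j_{X'}\|+\|P^j_Yf''\|+\|P^i_Sg''\|\leq N_{t-1}+22\eta .\qedhere
\end{align*}
\end{proof}

\section{Maximally uncertain mutually unbiased bases}

It remains to choose the parameters.

\begin{theorem}\label{thm norm}
There is an absolute constant $C_0$ with the following property. Let $p$ be a prime, $d=p^n$, $2\leq k\leq d$ and $0<\theta\leq\frac12$. Define $\Lambda$ and $R$ by
\[
\Lambda=\log\frac{k\log d}{\theta},\qquad\log R=C_0\big(\log p+\sqrt{\Lambda\log d}\,\big).
\]
Then there exist mutually unbiased bases $\cB_1,\dots,\cB_k$ of $\C^d$ such that
\[
\|P^i_SP^j_Y\|\leq\theta\qquad\text{whenever }i\neq j\text{ and }|S|,|Y|\leq d/R .
\]
\end{theorem}
\begin{proof}
Observe that $\Lambda\geq1$ and $\Lambda\geq\log k$. Let $q=p^m$ be the least power of $p$ with $\log q\geq\sqrt{\Lambda\log d}$. Then $\log q\leq\log p+\sqrt{\Lambda\log d}$.

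If $n<2m$, then $R>d$ provided that $C_0\geq2$. In this case the sets $S$ and $Y$ are empty, and any $k$ of the bases of Proposition \ref{pro local}, over $\F_d$, will do.

Suppose that $n\geq2m$. Then $\log d\geq\sqrt{\Lambda\log d}$, so that $\log d\geq\Lambda$. Hence $\log q\geq\Lambda$ and $q\geq k$. Write $d=q^rq_0$, where $r\geq1$ and $q_0$ is a power of $p$ with $q\leq q_0<q^2$. We apply Theorem \ref{thm tower} with $\eta=\theta/(22r)$. We obtain $k$ mutually unbiased bases of $\cH_r$ which satisfy the desired bound for sets of cardinality at most $q^r/(R_0K^r)$.

Take $k$ mutually unbiased bases of $\C^{q_0}$ from Proposition \ref{pro local}, and let $\cB_j$ be the tensor product of $\cB_{j,r}$ with the $j$-th of them. The bases $\cB_j$ are mutually unbiased. If $S\subset\F_q^r\times\F_{q_0}$ and $S'$ is its projection on $\F_q^r$, then $|S'|\leq|S|$ and $P^j_S\leq P^j_{S'}\otimes I$. Hence the desired bound holds for sets of cardinality at most $d/(q_0R_0K^r)$.

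Since $r\leq2\log d$, each of $\log(1/\eta)$, $\log\ell$ and $\log K$ is at most $C\Lambda$. Moreover $r\leq\log d/\log q\leq\sqrt{\log d/\Lambda}$. Therefore \eqref{eq parameters} gives
\[
\log(q_0R_0K^r)\leq3\log q+Cr\Lambda\leq C\big(\log p+\sqrt{\Lambda\log d}\,\big),
\]
which concludes the proof.
\end{proof}

Bounds on the norms of submatrices are a well-known route to entropic uncertainty relations (cf.\ \cite{ALPZ}). In our case the deduction is very short.

\begin{theorem}\label{thm entropy}
Let $p$ be a prime, $d=p^n$ and $2\leq k\leq d$, and set
\[
\Delta=\log p+\sqrt{\log d\,\log(k\log d)} .
\]
There exist mutually unbiased bases $\cB_1,\dots,\cB_k$ of $\C^d$ such that, for every state $\rho$,
\[
\frac1k\sum_{j=1}^kH(\cB_j,\rho)\geq\Big(1-\frac1k\Big)\log d-C\Delta .
\]
\end{theorem}
\begin{proof}
Take the bases of Theorem \ref{thm norm} with $\theta=1/(4\log d)$. Then $\log R\leq C\Delta$. We can assume that $R\leq d$, since otherwise the assertion is trivial.

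Let $p_j$ be the distribution of $\rho$ in the basis $\cB_j$, and let $S_j=\{x:p_j(x)\geq R/d\}$. Then $|S_j|\leq d/R$ and
\[
H(\cB_j,\rho)\geq\big(1-p_j(S_j)\big)\log(d/R).
\]
On the other hand, by Proposition \ref{pro elementary}(b),
\[
\sum_{j=1}^kp_j(S_j)={\rm tr}\Big(\rho\sum_{j=1}^kP^j_{S_j}\Big)\leq1+(k-1)\theta .
\]
It follows that
\[
\frac1k\sum_{j=1}^kH(\cB_j,\rho)\geq\Big(1-\frac1k\Big)(1-\theta)\log\frac dR\geq\Big(1-\frac1k\Big)\log d-\log R-\frac14 .\qedhere
\]
\end{proof}

Combining Theorem \ref{thm entropy} with \eqref{eq range}, we obtain the sharp asymptotics.

\begin{corollary}
Fix a prime $p$ and an integer $k\geq2$. The maximum of $U(\cB_1,\dots,\cB_k)$ over the families of $k$ mutually unbiased bases of $\C^d$, $d=p^n$, is
\[
\Big(1-\frac1k+o(1)\Big)\log d\qquad\text{as }n\to\infty .
\]
The same asymptotic formula holds if $k$ depends on $n$ and $\log k=o(n)$.
\end{corollary}

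\begin{remark}
Let $F$ be the transition matrix between two bases of Theorem \ref{thm norm}, with $p$ fixed and $\theta=1/(4\log d)$. Then $\sqrt d\,F$ is a complex Hadamard matrix. Every submatrix of $F$ with at most $d\exp(-C_p\sqrt{\log d\log\log d})$ rows and columns has norm $o(1)$, where $C_p$ depends only on $p$. By contrast, the Fourier matrix of $\F_p^{2n}$ has submatrices of norm $1$ with $\sqrt d$ rows and columns. They come from the subgroups, which give equality in the Donoho--Stark uncertainty principle \cite{DS}.
\end{remark}

\section{Locking of classical information}

We conclude with the application which motivated the problem. Let $\cB_j=(b^j_x)$, $j=1,\dots,k$, be orthonormal bases of $\C^d$. Choose the pair $(j,x)$ uniformly at random and prepare the vector $b^j_x$. A receiver who is told $j$, at the cost of $\log_2k$ bits, can recover $x$ exactly. The {\it accessible information} $I_{\rm acc}$ of a receiver who is not told $j$ is the supremum, over all measurements, of the mutual information between $(j,x)$ and the outcome.

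For two mutually unbiased bases $I_{\rm acc}=\frac12\log d$ \cite{DHLST}, and for the larger families in \cite{BW} the value is the same. For the bases constructed here, the accessible information does decrease as $1/k$.

\begin{corollary}
For the mutually unbiased bases of Theorem \ref{thm entropy} we have
\[
\frac1k\log d\leq I_{\rm acc}\leq\frac1k\log d+C\Delta .
\]
The lower bound holds for any $k$ orthonormal bases.
\end{corollary}
\begin{proof}
We argue as in \cite{DHLST}. Refining a measurement does not decrease the mutual information. We can therefore suppose that its elements are $\alpha_z\rho_z$, where the $\rho_z$ are projections of rank one, $\alpha_z>0$ and $\sum_z\alpha_z=d$. The outcome $z$ has probability $\alpha_z/d$, and given $z$ the pair $(j,x)$ has probability $\langle\rho_zb^j_x,b^j_x\rangle/k$. The mutual information is thus
\[
\log d-\sum_z\frac{\alpha_z}{d}\cdot\frac1k\sum_{j=1}^kH(\cB_j,\rho_z).
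\]
The upper bound follows from Theorem \ref{thm entropy}. The lower bound is obtained by measuring in the basis $\cB_1$, for which $H(\cB_1,\rho_z)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALPZ} R. Adamczak, R. Lata\l a, Z. Pucha\l a and K. \.Zyczkowski. Asymptotic entropic uncertainty relations. {\it J. Math. Phys.} 57 (2016), 032204.

\bibitem{Am} A. Ambainis. Limits on entropic uncertainty relations for 3 and more MUBs. {\it Quantum Inf. Comput.} 10 (2010), 848--858.

\bibitem{BW} M. A. Ballester and S. Wehner. Entropic uncertainty relations and locking: tight bounds for mutually unbiased bases. {\it Phys. Rev. A} 75 (2007), 022319.

\bibitem{CBTW} P. J. Coles, M. Berta, M. Tomamichel and S. Wehner. Entropic uncertainty relations and their applications. {\it Rev. Mod. Phys.} 89 (2017), 015002.

\bibitem{Di} P. Di\c t\u a. Some results on the parametrization of complex Hadamard matrices. {\it J. Phys. A} 37 (2004), 5355--5374.

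\bibitem{DHLST} D. P. DiVincenzo, M. Horodecki, D. W. Leung, J. A. Smolin and B. M. Terhal. Locking classical correlations in quantum states. {\it Phys. Rev. Lett.} 92 (2004), 067902.

\bibitem{DS} D. L. Donoho and P. B. Stark. Uncertainty principles and signal recovery. {\it SIAM J. Appl. Math.} 49 (1989), 906--931.

\bibitem{FHS} O. Fawzi, P. Hayden and P. Sen. From low-distortion norm embeddings to explicit uncertainty relations and efficient information locking. {\it J. ACM} 60 (2013), Art. 44.

\bibitem{HLSW} P. Hayden, D. Leung, P. W. Shor and A. Winter. Randomizing quantum states: constructions and applications. {\it Comm. Math. Phys.} 250 (2004), 371--391.

\bibitem{Ho} W. Hoeffding. Probability inequalities for sums of bounded random variables. {\it J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Ig} J.-I. Igusa. Harmonic analysis and theta-functions. {\it Acta Math.} 120 (1968), 187--222.

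\bibitem{Iv} I. D. Ivanovi\'c. An inequality for the sum of entropies of unbiased quantum measurements. {\it J. Phys. A} 25 (1992), L363--L364.

\bibitem{MU} H. Maassen and J. B. M. Uffink. Generalized entropic uncertainty relations. {\it Phys. Rev. Lett.} 60 (1988), 1103--1106.

\bibitem{MW} D. McNulty and S. Weigert. All mutually unbiased product bases in dimension 6. {\it J. Phys. A} 45 (2012), 135307.

\bibitem{Ni} F. Nicola. Maximally localized Gabor orthonormal bases on locally compact Abelian groups. arXiv preprint, 2023.

\bibitem{Pi} G. Pisier. Remarques sur un r\'esultat non publi\'e de B. Maurey. {\it S\'eminaire d'Analyse Fonctionnelle} 1980--1981, Exp. V, \'Ecole Polytechnique, Palaiseau.

\bibitem{RV} M. Rudelson and R. Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. {\it Comm. Pure Appl. Math.} 61 (2008), 1025--1045.

\bibitem{Sa} J. S\'anchez. Entropic uncertainty and certainty relations for complementary observables. {\it Phys. Lett. A} 173 (1993), 233--239.

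\bibitem{WW} S. Wehner and A. Winter. Entropic uncertainty relations---a survey. {\it New J. Phys.} 12 (2010), 025009.

\bibitem{WF} W. K. Wootters and B. D. Fields. Optimal state-determination by mutually unbiased measurements. {\it Ann. Physics} 191 (1989), 363--381.

\bibitem{WYM} S. Wu, S. Yu and K. M\o lmer. Entropic uncertainty relation for mutually unbiased bases. {\it Phys. Rev. A} 79 (2009), 022104.

\end{thebibliography}

\end{document}
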